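\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
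\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\title[Permutation-twisted representations of conformal nets]{Permutation-twisted representations of conformal nets and M\"uger's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a completely rational conformal net with central charge $c$. We prove that the $S_n$-crossed balanced category $\Rep^{S_n}(\A^{\otimes n})$ of permutation-twisted representations is determined by the modular category $\Rep(\A)$ and by $c$ modulo $24$, and that this congruence is optimal. This settles the corrected form of a conjecture of M\"uger, which was known for holomorphic nets. It follows that the same two invariants determine the representation category of every permutation orbifold of $\A$.
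\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{-1}}

A conformal net $\A$ describes a unitary chiral conformal field theory by means of von Neumann algebras $\A(I)$ attached to the intervals of the circle. Its two basic invariants are its central charge $c$ and its braided category of representations $\Rep(\A)$. If $\A$ is completely rational, then $\Rep(\A)$ is a unitary modular category \cite{KLM}. Whenever one has a way of building new nets out of old ones, one would like to know if the invariants of the new net can be read off from those of the old one.

One construction available for every net is the permutation orbifold. The symmetric group $S_n$ acts on $\A^{\otimes n}$, and each subgroup $G\subset S_n$ has a net of fixed points $(\A^{\otimes n})^G$. Formulas for the modular data of these theories were proposed in \cite{BHS,Ban98}. Their twisted sectors were constructed in \cite{BDM} for vertex operator algebras and in \cite{LX,KLX} for conformal nets, and the cyclic case was studied further in \cite{Xu06}. In this paper, we determine what the whole braided category $\Rep((\A^{\otimes n})^G)$ depends on.

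\subsection*{Twisted representations of tensor powers}
By \cite{Mug05}, all these categories can be recovered from the $S_n$-crossed braided category
\[
\Rep^{S_n}(\A^{\otimes n})=\bigoplus_{g\in S_n}\Rep^{g}(\A^{\otimes n})
\]
of twisted representations, whose neutral component is $\Rep(\A)^{\boxtimes n}$. M\"uger conjectured that it depends only on $\Rep(\A)$ \cite[Conj.~6.3]{Mug10}. On the categorical side, Barmeier and Schweigert approached such crossed categories through modular functors \cite{BS}, and Gannon and Jones proved that $\Ccal^{\boxtimes n}$ admits an $S_n$-crossed extension for every modular category $\Ccal$ \cite{GJ}. For $n=2$, there is an explicit construction \cite{LR}. These results do not say which of the possible extensions a given net produces.

The conjecture is false as stated. Johnson-Freyd \cite{JF} and Bischoff \cite{Bis} showed that the cyclic permutation of three copies of the $E_8$ net is anomalous. Evans and Gannon then computed the anomaly for all holomorphic nets with $c\in8\Z$, and found that it depends only on $c$ modulo $24$ \cite[Thm.~2]{EG}. What remains of the conjecture is the question of whether, for an arbitrary completely rational net, $c$ modulo $24$ is the only missing piece of information. We show that it is.

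A $G$-crossed braided category $\Dcal$ can be twisted by a class $\omega\in H^3(G,U(1))$, and we call the result $\Dcal^\omega$. For $n\geq3$, the $3$-torsion of $H^3(S_n,U(1))$ has order $3$, and we fix a generator $\omega_n$ in Section \ref{Sec: Gauss}. For $n\leq2$, we set $\omega_n=0$. Our main result is Theorem \ref{Thm: Main}.

\begin{theorem*}
Let $\A$ and $\B$ be completely rational conformal nets, and let $F:\Rep(\A)\to\Rep(\B)$ be a braided equivalence. Then $k=(c_\A-c_\B)/8$ is an integer and, for every $n$, the functor $F^{\boxtimes n}$ extends to an equivalence of $S_n$-crossed balanced categories
\[
\Rep^{S_n}(\A^{\otimes n})\simeq\Rep^{S_n}(\B^{\otimes n})^{k\omega_n}.
\]
In particular, $\Rep^{S_n}(\A^{\otimes n})$ depends only on $\Rep(\A)$ and on $c_\A$ modulo $24$.
\end{theorem*}

The proof rests on the main idea of \cite{MS26a}. There, a $g$-twisted representation $H$ is viewed as a representation of the net on the universal cover of the circle, and the full rotation $e^{-2\pi iL_0}$ is shown to be a crossed balance $H\to T_g(H)$. If $g$ has order $m$, then $m$ full rotations give a scalar on each irreducible $H$. This scalar is visible to the abstract category, and it can also be computed from the Virasoro relations. Extension theory \cite{ENO} says that the two categories in the theorem differ by some class in $H^3(S_n,U(1))$, and we use these scalars to find the class.

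Testing an anomaly on cyclic subgroups by means of conformal weights is the method of \cite{Bis,EG}. In the holomorphic case, each permutation has a single twisted sector. In general there are many, an abstract equivalence need not respect their labels, and their spins can be invariant, as a set, under the roots of unity one is trying to detect (Remark \ref{rk: Pure}). We therefore use a Gauss sum over the twisted sectors that braid trivially with the unpermuted tensor factors. This sum is intrinsic to the category and is never zero.

We also need to know that $\Rep(\A)$ determines $c$ modulo $8$. Kac, Longo and Xu proved this modulo $4$ \cite[Lem.~9.7]{KLX}. The stronger congruence has long been expected, since it would follow from modular invariance of characters. In Section \ref{Sec: Mod8}, we derive it from the reality of the twisted vacuum representation of $\A\otimes\A$.

\subsection*{Relation to the categories of representations of permutation orbifolds}
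Passing to fixed points, we obtain the following classification (Theorem \ref{Thm: Orbifolds} and Corollary \ref{cor: Original}).

\begin{theorem*}
Let $\A$ and $\B$ be completely rational conformal nets. There are braided equivalences
\[
\Rep\big((\A^{\otimes n})^G\big)\simeq\Rep\big((\B^{\otimes n})^G\big)
\]
for all $n\geq1$ and all $G\subset S_n$ if and only if $\Rep(\A)\simeq\Rep(\B)$ and $c_\A-c_\B\in24\Z$.
\end{theorem*}

\begin{corollary*}
M\"uger's conjecture holds in its original form for a permutation group $G\subset S_n$ if and only if $\omega_n$ restricts to zero on $G$. In particular, it holds whenever the order of $G$ is prime to $3$.
\end{corollary*}

\addtocontents{toc}{\protect\setcounter{tocdepth}{5}}

\section{Preliminaries}

We write $\otimes$ for the monoidal product of any tensor category, including the Connes fusion of representations. The symbol $\boxtimes$ is reserved for the Deligne product, and for the external tensor product of representations of different nets. The set of isomorphism classes of simple objects of $\Ccal$ is $\Irr(\Ccal)$.

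\subsection{Conformal nets}
Our conventions, including the one for the braiding, are those of \cite{MS26a}. A conformal net $\A$ comes with a projective representation $U$ of $\Diff^+(S^1)$ on its vacuum Hilbert space $H_0$, whose central charge we denote by $c$ or $c_\A$. If $f$ is supported in an interval $I$, then $U(f)$ is represented by a unitary in $\A(I)$.

All nets in this paper are non-trivial and completely rational, that is, split, strongly additive and of finite two-interval index $\mu$. We write $\Rep(\A)$ for the category of finite direct sums of irreducible representations. By \cite{KLM}, it is a unitary modular category of global dimension $\mu$, tensor products of completely rational nets are completely rational, and the external tensor product is a braided equivalence $\Rep(\A_1)\boxtimes\Rep(\A_2)\simeq\Rep(\A_1\otimes\A_2)$.

Let $q:\R\to S^1$ be the map $t\mapsto e^{2\pi it}$, and let $\Jcal_\R$ be the set of open intervals in $\R$ of length less than $1$. For $\tilde I\in\Jcal_\R$, put $I=q(\tilde I)$. We use the description of twisted representations from \cite[Sec.~3.1]{MS26a}.

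\begin{definition}
Let $g$ be an automorphism of $\A$. A \emph{$g$-twisted representation} is a separable Hilbert space $H$ with normal actions $\pi_{\tilde I}$ of $\A(I)$, for $\tilde I\in\Jcal_\R$, which are compatible with inclusions and satisfy $\pi_{\tilde I+1}=\pi_{\tilde I}\circ g$.
\end{definition}

An automorphism $h$ acts on twisted representations by the functor $T_h$ that precomposes with $h^{-1}$. This functor does not change the underlying Hilbert spaces or operators. If $G$ is a finite group acting faithfully on $\A$, we write $\Rep^G(\A)=\bigoplus_{g\in G}\Rep^g(\A)$ for the category of twisted representations of finite statistical dimension. The following theorem collects the results about it that we use.

\begin{theorem}\label{Thm: Known}
Let $G$ be a finite group acting faithfully on $\A$.
\begin{enumerate}
\item \cite[Sec.~3.5]{MS26a} Every twisted representation $H$ carries a unique projective representation $U^H$ of $\widetilde{\Diff^+}(S^1)$ with $U^H(f)=\pi_{\tilde I}(U(f))$ for $f$ supported in $I$. Its restriction to the universal cover of the M\"obius group lifts uniquely to a unitary representation, whose generator of rotations is denoted $L_0$.
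\item \cite[Secs.~3.6 and 4]{MS26a} The category $\Rep^G(\A)$ is $G$-crossed braided, and is equivalent as such to M\"uger's category of $G$-localized endomorphisms. The unitaries $e^{-2\pi iL_0}:H\to T_g(H)$, for $H\in\Rep^g(\A)$, form a $G$-crossed balance.
\item \cite{Mug05} The category $\Rep^G(\A)$ is a unitary fusion category, and the squared dimensions of the simple objects of each $\Rep^g(\A)$ add up to $\mu$.
\item \cite{Xu00,Mug05,MS26b} The net $\A^G$ is completely rational. Taking invariant vectors is an equivalence $(\Rep^G(\A))^G\simeq\Rep(\A^G)$ of balanced categories, where both balances come from $e^{-2\pi iL_0}$.
\item \cite{GL}, \cite[Sec.~4]{MS26a} For any completely rational net, $e^{-2\pi iL_0}$ is the canonical twist of its unitary modular category of representations.
\end{enumerate}
\end{theorem}

\subsection{$G$-crossed extensions}
We refer to \cite[Sec.~2.2]{MS26a} and \cite{Tur} for $G$-crossed braided and $G$-crossed balanced categories. A unitary fusion category has exactly one spherical structure whose dimensions $d_X$ are positive, so this structure is preserved by every tensor equivalence \cite[Sec.~9.5]{EGNO}. For this reason, we do not ask equivalences to be unitary.

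Let $\Dcal$ be a unitary $G$-crossed braided fusion category with crossed braiding $\beta$. Closing one strand of $\beta_{X,X}$ defines its \emph{canonical crossed balance} $\theta_X:X\to T_g(X)$, for $X\in\Dcal_g$, which is preserved by all crossed braided equivalences. An object $(X,u)$ of the equivariantization $\Dcal^G$ comes with isomorphisms $u_g:T_g(X)\to X$, and its canonical twist acts on the component of degree $g$ as $u_g\circ\theta$. Every object of $\Dcal$ is a summand of an equivariant one, so this property determines $\theta$. By parts (4) and (5) of Theorem \ref{Thm: Known}, the canonical crossed balance of $\Rep^G(\A)$ is therefore $e^{-2\pi iL_0}$.

\begin{definition}
Let $\Kcal$ be a unitary modular category on which $G$ acts by braided autoequivalences. An \emph{extension} of $\Kcal$ is a faithfully graded unitary $G$-crossed braided fusion category $\Dcal$, together with a $G$-equivariant braided equivalence $\iota:\Kcal\to\Dcal_e$. An \emph{equivalence of extensions} is a $G$-crossed braided equivalence $E:\Dcal\to\Dcal'$ together with an isomorphism $E\circ\iota\cong\iota'$ of equivariant tensor functors.
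\end{definition}

For $\omega\in H^3(G,U(1))$, the pointed category $\Vect_G^\omega$, with simple objects $\delta_g$, is an extension of $\Vect$. Its equivariantization is its Drinfeld centre. Given an extension $\Dcal$ of $\Kcal$, its \emph{twist by $\omega$} is the extension
\[
\Dcal^\omega:=\bigoplus_{g\in G}\Dcal_g\boxtimes\delta_g\subset\Dcal\boxtimes\Vect_G^\omega,
\]
with the diagonal action of $G$ and the product crossed braiding.

\begin{theorem}(\cite[Thms.~1.1 and 7.12]{ENO}, \cite{CGPW})\label{Thm: ENO}
If $\Dcal$ and $\Dcal'$ are extensions of $\Kcal$ for the same action of $G$, then $\Dcal'$ is equivalent to $\Dcal^\omega$ for some $\omega\in H^3(G,U(1))$.
\end{theorem}

Here the action includes its coherence data, which is why no class in degree $2$ appears. After equivariantization, this is the statement that the minimal modular extensions of $\Kcal^G$ form a torsor over $H^3(G,U(1))$, see \cite{LKW}.

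\begin{definition}
Let $g\in G$ have order $m$, and let $X\in\Dcal_g$ be simple. We define $\Theta_X\in U(1)$ to be the scalar
\[
X\xrightarrow{\theta_X}T_g(X)\xrightarrow{T_g(\theta_X)}T_g^2(X)\longrightarrow\cdots\longrightarrow T_g^m(X)\cong X.
\]
For $\omega\in H^3(G,U(1))$, we write $\langle\omega,g\rangle$ for the scalar $\Theta_{\delta_g}$ in $\Vect_G^\omega$.
\end{definition}

\begin{lemma}\label{lemm: Theta}
Let $g\in G$ have order $m$, and let $X\in\Dcal_g$ be simple.
\begin{enumerate}
\item If $\Dcal=\Rep^G(\A)$, then $\Theta_X$ is the operator $e^{-2\pi imL_0}$ on $X$.
\item If $G=\langle g\rangle$, then exactly $m$ simple objects of $\Dcal^G$ lie over $X$. Each of them has dimension $d_X$, and the $m$-th power of its twist is $\Theta_X$.
\item In $\Dcal^\omega$, we have $\Theta_{X\boxtimes\delta_g}=\langle\omega,g\rangle\,\Theta_X$.
\item The map $\omega\mapsto\langle\omega,g\rangle$ is a homomorphism, and $\langle\omega,g\rangle=1$ if and only if $\omega$ restricts to zero on $\langle g\rangle$.
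\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because the action $T$ is strict and does not change operators. For the second, $\theta_X$ shows that $T_g(X)\cong X$. An isomorphism $u:T_g(X)\to X$ can be rescaled in exactly $m$ ways so that $u\circ T_g(u)\circ\cdots\circ T_g^{m-1}(u)$ is the canonical isomorphism $T_g^m(X)\cong X$. These are the equivariant structures on $X$. The twist of $(X,u)$ is $u\circ\theta_X$. Its $m$-th power is $\Theta_X$, by the naturality of $\theta$ and the equality $\theta_{T_g(X)}=T_g(\theta_X)$.

The third claim holds because the balance of a Deligne product is the product of the balances. Taking $\Dcal=\Vect_G^{\omega'}$ in it, we see that $\langle-,g\rangle$ is a homomorphism. Finally, suppose that $\omega$ restricts to $p\in\Z/m\cong H^3(\langle g\rangle,U(1))$, for the standard identification. The simple objects of degree $g$ in the centre of $\Vect^\omega_{\langle g\rangle}$ have twists $\exp(\pm2\pi i(p/m^2+l/m))$ with $l\in\Z/m$, where the sign is a matter of convention \cite{CGR}. By the second claim, $\langle\omega,g\rangle=e^{\pm2\pi ip/m}$.
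\end{proof}

\section{The $S_n$-crossed balanced category of a tensor power}

In this section, we first attach Gauss sums to the extensions of $\Ccal^{\boxtimes n}$ and show that they tell extensions apart. We then compute these sums for $\Rep^{S_n}(\A^{\otimes n})$. Given a unitary modular category $\Ccal$, we write
\[
D=\Big(\sum_{a\in\Irr(\Ccal)}d_a^2\Big)^{1/2},\qquad \tau=\sum_{a\in\Irr(\Ccal)}d_a^2\,\theta_a .
\]
Recall that $|\tau|=D$ \cite[Sec.~8.15]{EGNO}. In particular, $\tau\neq0$.

\subsection{Gauss sums of permutation extensions}\label{Sec: Gauss}
Let $S_n$ act on $\Ccal^{\boxtimes n}$ by the functors $P_g$ that permute the factors. We call an extension for this action a \emph{permutation extension} of $\Ccal$. For $g\in S_n$, let $\Fcal_g\subset\Ccal^{\boxtimes n}$ be the Deligne product of the factors fixed by $g$. The functor $P_g$ is the identity on $\Fcal_g$. Hence, in any permutation extension, the equivariance of $\iota$ provides isomorphisms $T_g(\iota Y)\cong\iota Y$ for $Y\in\Fcal_g$.

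\begin{definition}
Let $\Dcal$ be a permutation extension of $\Ccal$. A simple object $X\in\Dcal_g$ is \emph{pure} if the composite
\[
\iota Y\otimes X\xrightarrow{\beta_{\iota Y,X}}X\otimes\iota Y\xrightarrow{\beta_{X,\iota Y}}T_g(\iota Y)\otimes X\cong\iota Y\otimes X
\]
is the identity for all $Y\in\Fcal_g$. The \emph{Gauss sum of $\Dcal$ at $g$} is
\[
\Gamma_g(\Dcal):=\sum_{X\in\Irr(\Dcal_g)\text{ pure}}d_X^2\,\Theta_X .
\]
\end{definition}

Equivalences of extensions preserve purity, dimensions and the scalars $\Theta$, so they preserve $\Gamma_g$. The unit object $\delta_e$ braids trivially with $\delta_g$. Therefore $X\boxtimes\delta_g$ is pure in $\Dcal^\omega$ exactly when $X$ is pure in $\Dcal$, and Lemma \ref{lemm: Theta}(3) gives
\begin{equation}\label{eq: GaussTwist}
\Gamma_g(\Dcal^\omega)=\langle\omega,g\rangle\,\Gamma_g(\Dcal).
\end{equation}

By the \emph{test permutations} of $S_n$ we mean those of
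\[
(12),\qquad(12)(34),\qquad(12)(34)(56),\qquad(123),\qquad(1234)
\]
that belong to $S_n$. The next lemma is the group-theoretic input that is also behind the holomorphic case \cite{EG}. We deduce it from the known orders of the groups $H^3(S_n,U(1))\cong\Hom(H_3(S_n,\Z),U(1))$. These are $2$ for $n=2$, $6$ for $n=3$, $24$ for $n=4,5$, and $48$ for $n\geq6$, see \cite{Nak,EG}.

\begin{lemma}\label{lemm: Detection}
If $\omega\in H^3(S_n,U(1))$ satisfies $\langle\omega,g\rangle=1$ for every test permutation $g$, then $\omega=0$.
\end{lemma}
\begin{proof}
We identify $H^3(-,U(1))$ with $H^4(-,\Z)$. By Lemma \ref{lemm: Theta}(4), we have to show that the restriction map
\[
\mathrm{res}:H^4(S_n,\Z)\longrightarrow\prod_{g\text{ test}}H^4(\langle g\rangle,\Z)
\]
is injective. It suffices to show that its image has at least $|H^4(S_n,\Z)|$ elements.

Let $c_1,c_2$ be the Chern classes of the complex permutation representation, and let $b$ be the integral Bockstein of the third Stiefel--Whitney class of the real one. Both $c_1^2$ and $b$ are killed by $2$. If $g$ has order $m$, then $H^4(\langle g\rangle,\Z)$ is cyclic of order $m$, generated by $y^2$, where $y$ is the first Chern class of a faithful character. On an $m$-cycle, the total Chern class restricts to $\prod_{j=1}^{m-1}(1+jy)$. On a product of $r$ disjoint transpositions, it restricts to $(1+y)^r$, and the total Stiefel--Whitney class restricts to $(1+x)^r$. Here $x$ generates $H^1(\Z/2,\Z/2)$, and the Bockstein of $x^3$ is $y^2$. We obtain the following restrictions, where the entry $*$ will not be needed.
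\[
\begin{array}{c|ccccc}
 &(12)&(12)(34)&(12)(34)(56)&(123)&(1234)\\ \hline
c_1^2&y^2&0&y^2&0&0\\
c_2&0&y^2&y^2&2y^2&3y^2\\
b&0&0&y^2&0&*
\end{array}
\]
Let $n\geq6$, and suppose that $\alpha_1c_1^2+\alpha_2c_2+\alpha_3b$ is in the kernel of $\mathrm{res}$. The first three columns show, in turn, that $\alpha_1$, $\alpha_2$ and $\alpha_3$ are even. The class then equals $\alpha_2c_2$, and the last two columns show that $12$ divides $\alpha_2$. So the image has at least $2\cdot12\cdot2=48$ elements. For $n\leq5$, we use only $c_1^2$ and $c_2$. The columns $(12)$, $(123)$ and $(1234)$, as far as they are available, give at least $2$, $6$, $24$ and $24$ elements for $n=2,3,4,5$.
\end{proof}

For $n\geq3$, the $3$-torsion subgroup of $H^3(S_n,U(1))$ has order $3$, and it restricts to zero on all $2$-groups. By Lemma \ref{lemm: Detection}, it has a unique generator $\omega_n$ with
\begin{equation}\label{eq: Omega}
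\langle\omega_n,(123)\rangle=e^{2\pi i/3},
\end{equation}
and $\langle\omega_n,g\rangle=1$ for the other test permutations.

\begin{proposition}\label{prop: Rigidity}
Let $\Dcal$ and $\Dcal'$ be permutation extensions of $\Ccal$, and let $\omega\in H^3(S_n,U(1))$. Suppose that
\[
\Gamma_g(\Dcal')=\langle\omega,g\rangle\,\Gamma_g(\Dcal)\neq0
\]
for every test permutation $g$. Then $\Dcal'$ and $\Dcal^\omega$ are equivalent extensions.
\end{proposition}
\begin{proof}
By Theorem \ref{Thm: ENO}, we have $\Dcal'\simeq\Dcal^{\omega'}$ for some $\omega'$. Since the Gauss sums are non-zero, \eqref{eq: GaussTwist} gives $\langle\omega'-\omega,g\rangle=1$ for every test permutation. Hence $\omega'=\omega$, by Lemma \ref{lemm: Detection}.
\end{proof}

\subsection{Twisted representations from covers of the circle}
We first note that $\Rep^{S_n}(\A^{\otimes n})$ is a permutation extension of $\Rep(\A)$. This is easiest to see with localized endomorphisms, which we may use by Theorem \ref{Thm: Known}(2). The functor $\iota$ sends $\rho_1\boxtimes\cdots\boxtimes\rho_n$ to the endomorphism acting as $\rho_j$ on the $j$-th copy of $\A$, and similarly for intertwiners. A permutation acts by conjugation, which permutes the $\rho_j$ and the tensor factors of an intertwiner. Thus $\iota$ commutes with the two actions on the nose. The grading is faithful by Theorem \ref{Thm: Known}(3).

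Let us now recall the twisted representations of Longo and Xu, written on the universal cover. Let $\N$ be a net and $m\geq2$. For $\tilde I\in\Jcal_\R$ and $j\in\Z$, put
\[
h_j(t)=\frac{t+j}{m},\qquad I_j=q(h_j(\tilde I)).
\]
The intervals $I_0,\dots,I_{m-1}$ have pairwise disjoint closures. Choose $k_j\in\Diff^+(S^1)$ with $k_j\circ q=q\circ h_j$ on $\tilde I$, and let $\Phi_{j,\tilde I}:\N(I)\to\N(I_j)$ be the restriction of $\Ad\,U(k_j)$. This isomorphism is independent of the choice of $k_j$, and depends on $j$ only modulo $m$. Given $(H,\pi^H)\in\Rep(\N)$, we set
\begin{equation}\label{eq: Soliton}
\pi_{\tilde I}(x_0\otimes\cdots\otimes x_{m-1}):=\prod_{j=0}^{m-1}\pi^H_{I_j}\big(\Phi_{j,\tilde I}(x_j)\big).
\end{equation}
By the split property, this extends to a normal action of $\N^{\otimes m}(I)$ on $H$. We have $\Phi_{j,\tilde I+1}=\Phi_{j+1,\tilde I}$. So \eqref{eq: Soliton} defines a representation $H^{(m)}$ twisted by the cyclic shift
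\[
x_0\otimes\cdots\otimes x_{m-1}\longmapsto x_{m-1}\otimes x_0\otimes\cdots\otimes x_{m-2}.
\]
By additivity, the intertwiners $H^{(m)}\to K^{(m)}$ are the same operators as the intertwiners $H\to K$. We need two further facts.

\begin{theorem}(\cite[Sec.~6]{LX}, \cite{KLX})\label{Thm: LX}
For $H\in\Rep(\N)$, we have
\[
d_{H^{(m)}}=\mu_\N^{(m-1)/2}\,d_H\qquad\text{and}\qquad H^{(m)}\cong(H\boxtimes H_0\boxtimes\cdots\boxtimes H_0)\otimes H_0^{(m)}.
\]
\end{theorem}

\subsection{The crossed balance}
The following formula for $L_0$ is known \cite{BHS,BDM,LX,KLX}. We include the computation, since it is the point at which the central charge enters. For any net, we write
\[
\zeta:=e^{-2\pi ic/24}.
\]

\begin{proposition}\label{prop: Balance}
Let $H\in\Rep(\N)$ be irreducible, with Virasoro generators $L_k$. The generator of rotations of $H^{(m)}$ is
\[
L_0'=\frac1mL_0+\frac{c_\N(m^2-1)}{24m}.
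\]
Consequently, $\Theta_{H^{(m)}}=\zeta_\N^{\,m^2-1}\,\theta_H$.
\end{proposition}
\begin{proof}
We view $\widetilde{\Diff^+}(S^1)$ as the group of diffeomorphisms of $\R$ commuting with integer translations. It has an endomorphism $f\mapsto f^{(m)}$, given by $f^{(m)}(t)=f(mt)/m$. If $f$ is supported in $I$, then $f^{(m)}$ is the product of the commuting diffeomorphisms $k_jfk_j^{-1}$, which are supported in the intervals $I_j$. In the net $\N^{\otimes m}$, the diffeomorphism $f$ is implemented by $U(f)^{\otimes m}$. By \eqref{eq: Soliton}, the latter acts on $H^{(m)}$ as $U^H(f^{(m)})$, up to a phase. The uniqueness in Theorem \ref{Thm: Known}(1) then gives
\[
U^{H^{(m)}}(f)=U^H(f^{(m)})
\]
for all $f$, as projective unitaries.

The derivative of $f\mapsto f^{(m)}$ sends $e^{2\pi ikt}\partial_t$ to $\frac1me^{2\pi imkt}\partial_t$. Hence the generators $L_{\pm1}'$ of the M\"obius action on $H^{(m)}$ equal $\frac1mL_{\pm m}$, up to additive constants. The $L_k$ satisfy the Virasoro relations with central charge $c_\N$ on the finite-energy vectors of $H$ \cite{Car}. Since the M\"obius action is a true representation,
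\[
2L_0'=[L_1',L_{-1}']=\frac1{m^2}\Big(2mL_0+\frac{c_\N}{12}(m^3-m)\Big).
\]
This is the first claim. The second follows from Lemma \ref{lemm: Theta}(1) and Theorem \ref{Thm: Known}(5).
\end{proof}

\begin{theorem}\label{Thm: GaussOfNet}
Let $D$, $\tau$ and $\zeta$ be the constants of $\Rep(\A)$ and $\A$. If $g\in S_n$ is a product of $r$ disjoint cycles of length $m\geq2$, then
\begin{equation}\label{eq: GaussOfNet}
\Gamma_g\big(\Rep^{S_n}(\A^{\otimes n})\big)=D^{2r(m-1)}\,\tau^r\,\zeta^{\,r(m^2-1)}\neq0.
\end{equation}
\end{theorem}
\begin{proof}
Let $\N=\A^{\otimes r}$ and $l=n-rm$. After reordering the factors, we have $\A^{\otimes n}=\N^{\otimes m}\otimes\A^{\otimes l}$, and $g$ acts as the cyclic shift on the first factor and trivially on the second. For irreducible $H\in\Rep(\N)$ and $K\in\Rep(\A^{\otimes l})$, the $g$-twisted representations $H^{(m)}\boxtimes K$ are irreducible and pairwise inequivalent. By Theorem \ref{Thm: LX}, their squared dimensions add up to
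\[
D^{2r(m-1)}\cdot D^{2r}\cdot D^{2l}=D^{2n}.
\]
By Theorem \ref{Thm: Known}(3), they exhaust the simple objects of degree $g$.

The subcategory $\Fcal_g$ is $\Rep(\A^{\otimes l})$. The crossed braiding of external tensor products is the tensor product of the crossed braidings. Therefore, the double braiding of $H^{(m)}\boxtimes K$ with $Y\in\Fcal_g$ is the identity of $H^{(m)}$ tensored with the double braiding of $K$ and $Y$. Since $\Rep(\A^{\otimes l})$ is modular, $H^{(m)}\boxtimes K$ is pure if and only if $K$ is the vacuum representation, on which $L_0$ has integer spectrum. We have $\zeta_\N=\zeta^r$, so Proposition \ref{prop: Balance} gives
\[
\Gamma_g=D^{2r(m-1)}\,\zeta^{\,r(m^2-1)}\sum_{H\in\Irr(\Rep(\N))}d_H^2\,\theta_H .
\]
The remaining sum equals $\tau^r$.
\end{proof}

\begin{remark}\label{rk: Pure}
The restriction to pure objects cannot be dropped. Let $\A$ be the net of $SU(2)$ at level $1$, and let $g=(12)\in S_3$. The simple objects of degree $g$ have $\Theta=\zeta^3\theta_H\theta_K^2$, and $\theta_K^2$ takes the values $1$ and $-1$. So the list of these scalars is invariant under a change of sign, and it does not see the restriction of a twisting class to $\langle g\rangle$.
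\end{remark}

\subsection{The central charge modulo $8$}\label{Sec: Mod8}
In this section, we work with the flip $g$ of $\A\otimes\A$. We put
\[
\Dcal=\Rep^{\Z/2}(\A\otimes\A),\qquad\mathcal O=(\A\otimes\A)^{\Z/2},\qquad\Ecal=\Dcal^{\Z/2}\simeq\Rep(\mathcal O).
\]
For $a\in\Irr(\Rep(\A))$, let $X_a=a^{(2)}$, and let $X_0$ correspond to the vacuum. The rotation by $\pi$ on $H_0$ has square $1$, and it exchanges $\Phi_{0,\tilde I}$ and $\Phi_{1,\tilde I}$. It is therefore an equivariant structure on $X_0$. Let $Z$ be the resulting simple object of $\Ecal$. It is the representation of $\mathcal O$ on the vectors of even energy in $H_0$.

\begin{lemma}\label{lemm: Real}
The object $Z$ is self-dual, and its Frobenius--Schur indicator is $+1$.
\end{lemma}
\begin{proof}
Let $\tilde S_+=(0,\frac12)$ and $\tilde S_-=(-\frac12,0)$, and let $J$ be the modular conjugation of $\A(S_+)$ for the vacuum vector. It implements complex conjugation on the circle, and $JU(k)J=U(\bar k)$ as projective unitaries, where $\bar k(z)=\overline{k(\bar z)}$ \cite[App.~A]{MS26a}. For $m=2$, we have $-h_j(-t)=h_j(t)-j$. It follows that
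\[
J\,\Phi_{j,\tilde S_+}(x)\,J=\Phi_{j,\tilde S_-}(JxJ)
\]
for $x\in\A(S_+)$ and $j=0,1$. The action \eqref{eq: Soliton} on $X_0$ thus satisfies
\begin{equation}\label{eq: Reflection}
J\,\pi_{\tilde S_+}(x)\,J=\pi_{\tilde S_-}\big((J\otimes J)\,x\,(J\otimes J)\big),\qquad x\in(\A\otimes\A)(S_+).
\end{equation}
The operator $J$ commutes with the rotation by $\pi$, so it restricts to an antiunitary involution of $Z$. Moreover, $J\otimes J$ restricts to the modular conjugation $J_M$ of $M=\mathcal O(S_+)$ on the vacuum Hilbert space of $\mathcal O$.

Now realize $Z$ on that Hilbert space as an endomorphism $\rho$ localized in $S_+$. Then $M$ acts through $\rho$, and $M'=\mathcal O(S_-)$ acts as it does in the vacuum representation. By \eqref{eq: Reflection}, the involution above becomes an antiunitary $R$ with $R^2=1$ and $R\rho(x)R=J_MxJ_M$ for $x\in M$. Since $\mathcal O$ is strongly additive, the category of its representations localized in $S_+$ is a full subcategory of the endomorphisms of $M$. In particular, $\rho$ is irreducible, and the claim follows from Lemma \ref{lemm: RealEndo}.
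\end{proof}

\begin{theorem}\label{Thm: Mod8}
For every completely rational conformal net, $\tau/D=\zeta^3=e^{-2\pi ic/8}$.
\end{theorem}
\begin{proof}
We compute the indicator of $Z$ a second time, with Bantay's formula \cite{Ban97}, which holds in every modular category by \cite[Thm.~7.5]{NS}. The global dimension of $\Ecal$ is $4D^4$, so Lemma \ref{lemm: Real} gives
\begin{equation}\label{eq: Bantay}
1=\frac1{4D^4}\sum_{P,Q\in\Irr(\Ecal)}N_{PQ}^Z\,d_Pd_Q\,\frac{\theta_P^2}{\theta_Q^2}.
\end{equation}
In each non-zero term, one of $P,Q$ has degree $e$ and the other has degree $g$. Exchanging $P$ and $Q$ conjugates the term. So the sum equals $\Sigma+\overline\Sigma$, where $\Sigma$ collects the terms with $P$ of degree $e$. Replacing $P$ by its dual, we may write $\dim\Hom(Q,P\otimes Z)$ instead of $N_{PQ}^Z$.

Let $|P|\in\Dcal$ be the object underlying $P$. For $a\neq b$, there is one simple object $P$ with $|P|=a\boxtimes b\oplus b\boxtimes a$, and for each $a$ there are two with $|P|=a\boxtimes a$. The twist of $P$ is $\theta_a\theta_b$ in the first case and $\theta_a^2$ in the second. Hence, in the complexified fusion ring of $\Dcal$,
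\[
\sum_{P\text{ of degree }e}d_P\,\theta_P^2\,|P|=2\sum_{a,b}d_ad_b\,\theta_a^2\theta_b^2\;a\boxtimes b .
\]
The crossed braiding gives $Y\otimes X_0\cong X_0\otimes Y\cong T_g(Y)\otimes X_0$ for $Y\in\Dcal_e$. Applying this to $Y=H_0\boxtimes b$ and using Theorem \ref{Thm: LX}, we get
\[
(a\boxtimes b)\otimes X_0\cong\bigoplus_sN_{ab}^s\,X_s .
\]
By Lemma \ref{lemm: Theta}(2) and Proposition \ref{prop: Balance}, every simple object $Q$ of degree $g$ has $|Q|=X_s$ for some $s$, and then $d_Q=Dd_s$ and $\theta_Q^2=\zeta^3\theta_s$. Therefore,
\[
\Sigma=2D\zeta^{-3}\sum_{a,b,s}N_{ab}^s\,d_ad_bd_s\,\theta_a^2\theta_b^2\theta_s^{-1}.
\]

Let $\tilde s_{ab}=\theta_a^{-1}\theta_b^{-1}\sum_sN_{ab}^sd_s\theta_s$ be the unnormalized $S$-matrix of $\Rep(\A)$. It satisfies $\overline{\tilde s_{ab}}=\tilde s_{\bar ab}$. The last sum is thus
\[
\sum_{a,b}d_ad_b\,\theta_a\theta_b\,\overline{\tilde s_{ab}}
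=\sum_{a,b}d_ad_b\,\theta_a\theta_b\,\tilde s_{ab}
=\sum_sd_s\theta_s\sum_{a,b}N_{ab}^s\,d_ad_b
=D^2\tau,
\]
where we replaced $a$ by $\bar a$ in the first equality, and used $\sum_bN_{ab}^sd_b=d_ad_s$ in the last. Equation \eqref{eq: Bantay} now says that $\zeta^{-3}\tau/D$ has real part $1$. It has modulus $1$, so it equals $1$.
\end{proof}

\subsection{The classification}
Proposition \ref{prop: Rigidity} and Theorem \ref{Thm: GaussOfNet} already characterize our category without reference to the algebras $\A(I)$.

\begin{corollary}\label{cor: Intrinsic}
Up to equivalence, $\Rep^{S_n}(\A^{\otimes n})$ is the only permutation extension of $\Rep(\A)$ whose Gauss sums at the test permutations are given by the right-hand side of \eqref{eq: GaussOfNet}.
\end{corollary}

We can now compare two nets.

\begin{theorem}\label{Thm: Main}
Let $\A$ and $\B$ be completely rational conformal nets, and let $F:\Rep(\A)\to\Rep(\B)$ be a braided equivalence. Then $k=(c_\A-c_\B)/8$ is an integer. For every $n\geq1$, the functor $F^{\boxtimes n}$ extends to an equivalence of $S_n$-crossed balanced categories
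\[
\Rep^{S_n}(\A^{\otimes n})\simeq\Rep^{S_n}(\B^{\otimes n})^{k\omega_n}.
\]
\end{theorem}
\begin{proof}
The functor $F$ preserves dimensions and twists, so the two nets have the same constants $D$ and $\tau$. Theorem \ref{Thm: Mod8} gives $\zeta_\A^3=\zeta_\B^3$. Hence $k\in\Z$, and $\zeta_\A/\zeta_\B=e^{-2\pi ik/3}$.

The equivalence $F^{\boxtimes n}$ is $S_n$-equivariant. Composing it with $\iota$, we regard $\Rep^{S_n}(\B^{\otimes n})$ as a permutation extension of $\Rep(\A)$. This does not change the pure objects, because $F^{\boxtimes n}$ matches the subcategories $\Fcal_g$ on the two sides. Let $g$ be a test permutation with $r$ cycles of length $m$. By Theorem \ref{Thm: GaussOfNet}, both Gauss sums at $g$ are non-zero, and
\[
\frac{\Gamma_g\big(\Rep^{S_n}(\A^{\otimes n})\big)}{\Gamma_g\big(\Rep^{S_n}(\B^{\otimes n})\big)}=e^{-2\pi i\,kr(m^2-1)/3}.
\]
This ratio is $1$ for $m=2$ and $m=4$, and it is $e^{2\pi ik/3}$ for $g=(123)$. By \eqref{eq: Omega}, it equals $\langle k\omega_n,g\rangle$ in all cases. Proposition \ref{prop: Rigidity} now provides an equivalence of extensions. Like every crossed braided equivalence, it preserves the canonical crossed balances.
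\end{proof}

Applying Proposition \ref{prop: Rigidity} to the extension $\Vect_{S_n}$ of $\Vect$, all of whose Gauss sums equal $1$, we recover the result of Evans and Gannon by the same computation.

\begin{corollary}(\cite[Thm.~2]{EG})\label{cor: Holomorphic}
If $\Rep(\A)\simeq\Vect$, then $\Rep^{S_n}(\A^{\otimes n})\simeq\Vect_{S_n}^{(c/8)\omega_n}$.
\end{corollary}

\begin{remark}
For a unitary modular category $\Ccal$ and a cube root $\zeta$ of $\tau/D$, at most one permutation extension has the Gauss sums \eqref{eq: GaussOfNet}. We have shown that it exists when the pair $(\Ccal,\zeta)$ comes from a conformal net. We do not prove existence for other pairs, and we make no claim about nets that are not completely rational.
\end{remark}

\section{Relation to the representations of permutation orbifolds}

In this section, we pass from twisted representations to representations of the fixed-point nets, and we show that the modulus $24$ cannot be improved. For $G\subset S_n$, the category $\Rep^G(\A^{\otimes n})$ is the sum of the components of $\Rep^{S_n}(\A^{\otimes n})$ whose degrees lie in $G$. Theorem \ref{Thm: Main} therefore restricts to an equivalence
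\begin{equation}\label{eq: Restricted}
\Rep^G(\A^{\otimes n})\simeq\Rep^G(\B^{\otimes n})^{k\,\omega_n|_G}.
\end{equation}

\begin{theorem}\label{Thm: Orbifolds}
For completely rational conformal nets $\A$ and $\B$, the following are equivalent.
\begin{enumerate}
\item There is a braided equivalence $\Rep(\A)\simeq\Rep(\B)$, and $c_\A-c_\B\in24\Z$.
\item For all $n\geq1$, the $S_n$-crossed braided categories $\Rep^{S_n}(\A^{\otimes n})$ and $\Rep^{S_n}(\B^{\otimes n})$ are equivalent.
\item For all $n\geq1$ and all $G\subset S_n$, the braided categories $\Rep((\A^{\otimes n})^G)$ and $\Rep((\B^{\otimes n})^G)$ are equivalent.
\item There are braided equivalences $\Rep(\A)\simeq\Rep(\B)$ and $\Rep((\A^{\otimes3})^{\Z/3})\simeq\Rep((\B^{\otimes3})^{\Z/3})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $3\omega_n=0$, Theorem \ref{Thm: Main} shows that (1) implies (2). To get (3) from (2), we restrict to $G$, equivariantize, and apply Theorem \ref{Thm: Known}(4). Statement (4) is a special case of (3).

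Assume (4). We do not suppose that the two equivalences are related. Consider the sum $\sum_Pd_P^2\theta_P^3$ over the simple objects of $\Rep((\A^{\otimes3})^{\Z/3})$, which is invariant under braided equivalences. The objects of trivial degree are those of $(\Rep(\A)^{\boxtimes3})^{\Z/3}$, so they contribute a number $\sigma$ that depends only on $\Rep(\A)$. The other two degrees are $3$-cycles. These have no fixed points, so all simple objects of these degrees are pure. By Lemma \ref{lemm: Theta}(2) and Theorem \ref{Thm: GaussOfNet},
\[
\sum_Pd_P^2\,\theta_P^3=\sigma+6D^4\tau\,\zeta_\A^8 .
\]
The same formula holds for $\B$, with the same $\sigma$, $D$ and $\tau\neq0$. Hence $\zeta_\A^8=\zeta_\B^8$. We also have $\zeta_\A^3=\zeta_\B^3$, by Theorem \ref{Thm: Mod8}. Thus $\zeta_\A=\zeta_\B$, which is (1).
\end{proof}

Finally, we determine the permutation groups for which the central charge plays no role.

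\begin{corollary}\label{cor: Original}
Let $G\subset S_n$. If $\omega_n|_G=0$, then the $G$-crossed balanced category $\Rep^G(\A^{\otimes n})$ and the modular category $\Rep((\A^{\otimes n})^G)$ depend only on $\Rep(\A)$. This applies whenever $3$ does not divide $|G|$. If $\omega_n|_G\neq0$, then not even the tensor category $\Rep^G(\A^{\otimes n})$ is determined by $\Rep(\A)$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq: Restricted} and Theorem \ref{Thm: Known}(4). If $3$ does not divide $|G|$, then $\omega_n|_G$ is killed by both $3$ and $|G|$, so it vanishes. For the last claim, take the $E_8$ net and its third tensor power, which are holomorphic with central charges $8$ and $24$. By Corollary \ref{cor: Holomorphic}, they give $\Vect_G^{\omega_n|_G}$ and $\Vect_G$. These are tensor equivalent only if $\omega_n|_G=0$.
\end{proof}

\appendix
\section{Real endomorphisms}

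In this Appendix, we prove the criterion used in Lemma \ref{lemm: Real}. It is the analogue for factors of the familiar description of real representations of a group. It belongs to the theory of conjugate sectors of \cite{Lon90}, and we give a proof because its sign matters to us.

Let $M$ be a type $\mathrm{III}$ factor with a cyclic and separating vector $\Omega$ and modular conjugation $J_M$. Let $\rho$ be an irreducible self-conjugate endomorphism of $M$ of finite dimension $d$. There is an isometry $v\in M$, unique up to a phase, with $vx=\rho^2(x)v$ for all $x\in M$. The Frobenius--Schur indicator of $\rho$ is the sign $\nu$ defined by $d\,\rho(v^*)v=\nu$, see \cite{FRS}.

\begin{lemma}\label{lemm: RealEndo}
Let $\rho$ be an irreducible endomorphism of $M$ of finite dimension. Suppose that there is an antiunitary $R$ with $R^2=1$ and $R\rho(x)R=J_MxJ_M$ for all $x\in M$. Then $\rho$ is self-conjugate and $\nu=1$.
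\end{lemma}
\begin{proof}
The operator $R$ identifies the bimodule associated to $\rho$ with its conjugate bimodule, so $\rho$ is self-conjugate \cite{Lon90}. Define an antilinear map $\phi:M\to M$ by $\phi(x)=\sqrt d\,\rho(x^*)v$. Then
\[
\phi(\phi(x))=d\,\rho(v^*)\rho^2(x)v=d\,\rho(v^*)v\,x=\nu x .
\]
In particular, $\phi$ is bijective.

Consider the normal state $\psi(x)=\langle\rho(x)v\Omega,v\Omega\rangle$. It is faithful, because $d\,\psi(x^*x)=\|\phi(x^*)\Omega\|^2$. Let $\xi$ be the vector representing $\psi$ in the natural cone of $\Omega$. The formula $W(x\xi)=\rho(x)v\Omega$ defines an isometry, which is unitary because $\phi$ is surjective. It satisfies $WxW^*=\rho(x)$.

The relative Tomita operator $S:x\Omega\mapsto x^*\xi$ is closable, and the antiunitary in the polar decomposition of its closure is $J_M$. The operator $A:x\Omega\mapsto\phi(x)\Omega$ equals $\sqrt d\,WS$. So $A$ is closable as well, and the antiunitary part of its closure is $K=WJ_M$. We have $A^{-1}=\nu A$ on $M\Omega$, and hence the same relation holds for the closures. The uniqueness of the polar decomposition gives $K^{-1}=\nu K$, that is, $K^2=\nu$.

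By construction, $K(J_MxJ_M)K^{-1}=\rho(x)$. Since $K^2$ is a scalar, we also have $K\rho(x)K^{-1}=J_MxJ_M$. The unitary $RK^{-1}$ therefore commutes with both $\rho(M)$ and $M'$, and it is a scalar because $\rho$ is irreducible. Multiplying an antiunitary by a phase does not change its square. We conclude that $\nu=K^2=R^2=1$.
\end{proof}

\end{document}
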